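\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\overline{\mathrm{tr}}}
\newcommand{\Lip}{\mathrm{Lip}}

\title[The trace problem for almost every weight]{Finite Termination in the Schur--Siegel--Smyth Trace Problem for Almost Every Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
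We prove that the method of Orloski, Talebizadeh Sardari and Smith solves the weighted Schur--Siegel--Smyth trace problem exactly for almost every $C^1$ weight. The limiting constant is determined by the logarithmic energy and finitely many integer polynomials. Only finitely many algebraic integers have mean weight at most this constant, and all others exceed it by $\gg n^{-3/2}(\log 2n)^{-3}$, where $n$ is the degree. The result applies to almost every small perturbation of the trace and of the Zhang--Zagier height. It does not decide the two unperturbed problems.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The weighted trace problem}
Given an algebraic number $\alpha$ with conjugates $\alpha_1,\dots,\alpha_n$ and a real function $V$, put
\[
\tr_V(\alpha):=\frac1n\sum_{i=1}^nV(\alpha_i).
\]
The Schur--Siegel--Smyth constant $\lambda^{SSS}$ is the lower limit of $\tr_V(\alpha)$ over totally positive algebraic integers when $V(x)=x$. Schur~\cite{Schur} and Siegel~\cite{Siegel} used the discriminant to obtain the lower bounds $1.6487$ and $1.7336$. Smyth~\cite{Smyth} used resultants with finitely many auxiliary polynomials to obtain $1.7719$. Orloski, Talebizadeh Sardari and Smith~\cite{OTS} combined both kinds of constraint in one convex program and reached $1.80203$, which Niedbala Giraudin~\cite{NG} raised to $1.80220$ with more polynomials. Smith~\cite{Smith} proved that $\lambda^{SSS}<2$, and $\lambda^{SSS}\le1.8216$ by~\cite{OT2}.

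We describe the program of~\cite{OTS} for general $V$. Throughout, $\Sigma$ is a compact real interval or a closed disc centred on the real axis, with capacity $e^\kappa>1$. A \emph{weight} is a Lipschitz function $V:\Sigma\to\R$ with $V(\bar z)=V(z)$. Let $\lambda(V)$ be the lower limit of $\tr_V(\alpha)$ over algebraic integers with all conjugates in $\Sigma$. Let $\cQ$ be the set of nonconstant irreducible elements of $\Z[x]$ with positive leading coefficient. For a measure $\mu$ and $Q\in\cQ$, write
\[
U_\mu(z):=\int\log|z-x|\,d\mu(x),\qquad I(\mu):=\int U_\mu\,d\mu,\qquad h_\mu(Q):=\frac1{\deg Q}\int\log|Q|\,d\mu .
\]
For $A\subset\cQ$, let $\cM_A$ be the set of conjugation-invariant probability measures $\mu$ on $\Sigma$ with $I(\mu)\ge0$ and $h_\mu(Q)\ge0$ for all $Q\in A$. Define
\[
\lambda_A(V):=\min_{\mu\in\cM_A}\int V\,d\mu .
\]
The elements of $\cM_\cQ$ are exactly the weak limits of uniform measures on distinct complete sets of conjugate algebraic integers in $\Sigma$. For intervals this is Smith's theorem~\cite{Smith}. It was extended to the plane in~\cite{OT1}, and the case of a closed disc is contained in~\cite[Theorem C]{QY}. Consequently
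\begin{equation}\label{smith}
\lambda(V)=\lambda_\cQ(V)=\sup_{A\text{ finite}}\lambda_A(V).
\end{equation}
Burgos Gil, Menares, Qu and Sombra~\cite{BMQS} proved a corresponding duality theorem for essential minima of heights.

These results describe $\lambda(V)$ as a limit and leave two questions open. First, does the process stop, so that one finite set $A$ gives the exact answer? Finding the optimal solution for the trace is posed in~\cite{OT1}, where it is compared with finding a magic function for sphere packing. Second, are there only finitely many $\alpha$ with $\tr_V(\alpha)<\lambda(V)$? For the trace this is recorded as unknown in~\cite[Section 1.6]{QY}. We show that both answers are yes for almost every weight.

\subsection{Main Results}
Let $C^1(\Sigma)$ be the Banach space of continuously differentiable weights. A property holds for \emph{almost every} element of $C^1(\Sigma)$ if it holds on a Borel set $\mathcal G$ for which some random element $F$ of $C^1(\Sigma)$ satisfies $\PP(V_0+F\in\mathcal G)=1$ for every $V_0$. This is the usual notion of prevalence~\cite{HSY}. Such a set $\mathcal G$ is dense, and in finite dimensions the definition gives the sets of full Lebesgue measure.

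Our $F$ is explicit. The letter $k$ always denotes a power of $2$. A \emph{$k$-square} is a set $S=(p+[0,1)^2)/k\subset\C$ with $p\in\Z[i]$. Fix a smooth function $0\le\psi\le1$ that equals $1$ on $[0,1]^2$ and vanishes outside $(-1,2)^2$, and put
\[
\psi_S(z):=\psi(kz-p),\qquad \phi_S(z):=\psi_S(z)+\psi_S(\bar z).
\]
Let $\cS_k$ be the set of $k$-squares that meet $\Sigma$ and lie in the closed upper half-plane. With independent standard Gaussian variables $g_S$, define
\[
F:=\sum_{k\ge2}k^{-1-\theta}\sum_{S\in\cS_k}g_S\phi_S,\qquad\theta:=\frac1{200}.
\]
Almost surely $\max_{S\in\cS_k}|g_S|=O(\log k)$, so the series converges in $C^1(\Sigma)$.

\begin{theorem}\label{main}
Let $V_0$ be any weight, let $\sigma>0$, and put $V=V_0+\sigma F$. With probability one there are a finite set $A\subset\cQ$, a measure $\mu\in\cM_\cQ$ with continuous potential, and constants $\lambda_Q\ge0$, $\lambda_0>0$ and $c>0$ with the following properties.
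\begin{enumerate}
\item We have $\lambda(V)=\lambda_A(V)=\int V\,d\mu$, and $\mu$ is the only minimizer in $\cM_A$. Moreover $I(\mu)=0$ and $h_\mu(Q)=0$ for $Q\in A$.
\item For every $z\in\Sigma$, with equality on the support of $\mu$,
\begin{equation}\label{cert}
V(z)\ge\lambda(V)+\sum_{Q\in A}\lambda_Q\log|Q(z)|+\lambda_0U_\mu(z).
\end{equation}
\item Every $P\in\cQ\setminus A$ of degree $n$ satisfies $h_\mu(P)\ge c\,n^{-3/2}(\log2n)^{-3}$.
\end{enumerate}
These conclusions hold for almost every $V\in C^1(\Sigma)$.
\end{theorem}

Let $\alpha$ be an algebraic integer of degree $n$ with all conjugates in $\Sigma$ and with minimal polynomial outside $A$. The norm of $Q(\alpha)$ is a nonzero integer for each $Q\in A$. Averaging \eqref{cert} over the conjugates therefore gives
\begin{equation}\label{gap}
\tr_V(\alpha)\ge\lambda(V)+\frac{c\lambda_0}{n^{3/2}(\log2n)^3}.
\end{equation}
In particular, only finitely many such algebraic integers, namely roots of elements of $A$, can have mean weight at most $\lambda(V)$. In the two classical examples the restriction to a compact set can be removed.

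\begin{corollary}\label{trace}
Let $\Sigma=[0,40]$. For almost every $f\in C^1(\Sigma)$ with $|f|\le1$, the following holds. Extend $f$ in any way to $[0,\infty)$ with $|f|\le1$, and let $V(x)=x+f(x)$. Then the lower limit of $\tr_V$ over all totally positive algebraic integers equals $\lambda_A(V)$ for a finite set $A$, and \eqref{gap} holds for all but finitely many of them.
\end{corollary}

Write $\mathrm{ht}$ for the absolute logarithmic Weil height. The \emph{essential minimum} of a function on $\overline{\mathbb Q}$ is its lower limit over $\overline{\mathbb Q}$. The small values of $\mathrm{ht}(\alpha)+\mathrm{ht}(1-\alpha)$ were studied by Zagier~\cite{Zagier}.

\begin{corollary}\label{zz}
Let $\Sigma=\{|z|\le4\}$. For almost every $f\in C^1(\Sigma)$ with $|f|\le1/20$, the following holds. Extend $f$ in any way to $\C$ with $|f|\le1/20$. Then the height
\[
\mathrm{ht}(\alpha)+\mathrm{ht}(1-\alpha)+\tr_f(\alpha)
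\]
has essential minimum $\lambda_A(\log^+|z|+\log^+|1-z|+f)$ for a finite set $A$. Only finitely many algebraic numbers have height at most the essential minimum.
\end{corollary}

\begin{remark}
We do not prove that $f=0$ is allowed in either corollary, and we obtain no new numerical bound for $\lambda^{SSS}$. The proof uses the roughness of $F$, so it does not cover smooth perturbations. Our results suggest that $\lambda^{SSS}$ is itself one of the bounds $\lambda_A$ of~\cite{OTS}, provided that polynomials with nonreal roots are admitted in $A$.
\end{remark}

\subsection{Method of Proof}
For $m>0$ we minimize $\int V\,d\mu-mI(\mu)$ over $\cM_\cQ$. The minimizer $\mu_m$ is a Lipschitz function of the Gaussian coefficients at each scale. After the roots of $Q$ are smoothed, the measures for which $2h_\mu(Q)-I(\mu)$ is small form a ball in the energy norm. We must show that $\mu_m$ avoids all the balls of large degree.

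The arithmetic input is that any one measure lies in only $n^{3/2+o(1)}$ of the balls of degree $n$. To prove this we use the integrality of resultants to produce a family of almost obtuse vectors. We then adapt the linear programming bound for spherical codes~\cite{DGS}, with a cubic polynomial of the kind used by Levenshtein~\cite{Lev}. The smoothing of roots by circles is standard; see~\cite{FR}.

Since few constraints are active, the minimizer can move in many directions. Gaussian integration by parts turns this into a lower bound for its variance. Each ball therefore has small probability, and by Gaussian isoperimetry a slight shrinking divides that probability by $\exp(n^{0.04})$. This outweighs the polynomial overlap, however many balls there are.

It remains to exclude the possibility that $I(\mu_m)>0$ for every $m>0$. In that case we show that the number of active constraints would have to grow faster than any power of $1/m$, which the previous step forbids. Once $I(\mu_m)=0$, we obtain \eqref{cert} by convex duality, as in~\cite{OTS}.

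\subsection{Organization of the Paper}
Section~\ref{s:convex} introduces the penalized problem. Section~\ref{s:count} counts polynomials of small height, and Section~\ref{s:curv} bounds the curvature of the optimal value. Section~\ref{s:random} contains the probabilistic argument. Theorem~\ref{main} is proved in Section~\ref{s:proof}, and its corollaries in Section~\ref{s:special}.

\section{Convex optimization with an energy penalty}\label{s:convex}

Write $\|V\|_{\Lip}$ for the sum of $\sup|V|$ and the Lipschitz constant of $V$. Implied constants may depend on $\Sigma$, on $\psi$, and on an upper bound $R$ for $\|V\|_{\Lip}$.

We recall some potential theory~\cite{ST}. Put $I(\mu,\nu):=\int U_\mu\,d\nu$. On compactly supported signed measures of mass zero and finite energy, $\langle\xi,\xi'\rangle:=-I(\xi,\xi')$ is an inner product, and its norm is
\begin{equation}\label{dirichlet}
\|\xi\|=\sup\Big\{\int u\,d\xi:\ u\in C_c^\infty(\C),\ \int|\nabla u|^2\le2\pi\Big\}.
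\end{equation}
For fixed $k$, the functions $\psi_S$ have bounded Dirichlet integrals and supports of bounded overlap. Testing against their linear combinations gives
\begin{equation}\label{bessel}
\sum_{k\text{-squares }S}\Big(\int\psi_S\,d\xi\Big)^2\ll\|\xi\|^2,\qquad\sum_{S\in\cS_k}\Big(\int\phi_S\,d\xi\Big)^2\ll\|\xi\|^2.
\end{equation}
Let $\omega$ be the equilibrium measure of $\Sigma$. The Green function $G=U_\omega-\kappa$ is nonnegative and vanishes on $\Sigma$. Hence $h_\omega(Q)\ge\kappa$ for all $Q\in\cQ$, and $I(\nu)=\kappa-\|\nu-\omega\|^2$ for probability measures $\nu$ of finite energy on $\Sigma$.

Fix $A\subset\cQ$, $0<m\le1/2$ and $0\le\varepsilon\le\kappa/2$. The set $\cM_{A,\varepsilon}:=\{\nu\in\cM_A:I(\nu)\ge\varepsilon\}$ is convex and contains $\omega$. It is weakly compact, since its constraints are upper semicontinuous. The functional
\[
J_V(\nu):=\int V\,d\nu-mI(\nu)
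\]
is lower semicontinuous and strictly convex. It has a unique minimizer $\mu(V)$ on $\cM_{A,\varepsilon}$, and we call the minimum $\Phi(V)$. When $A=\cQ$ and $\varepsilon=0$ we write $\mu_m(V)$ for the minimizer. Expanding $J_V$ along a segment gives
\begin{equation}\label{strong}
J_V(\nu)\ge\Phi(V)+m\|\nu-\mu(V)\|^2\qquad(\nu\in\cM_{A,\varepsilon}).
\end{equation}
Adding two such inequalities, we get
\begin{equation}\label{lip}
2m\|\mu(V)-\mu(V')\|^2\le\int(V-V')\,d(\mu(V')-\mu(V)).
\end{equation}

Call a measure $\mu$ \emph{$T$-regular} if every disc of radius $r$ has mass at most $Tr^{1/5}$. In that case
\begin{equation}\label{trunc}
\int\log^+\frac{\delta}{|z-x|}\,d\mu(x)\le5T\delta^{1/5}\qquad(z\in\C,\ \delta>0),
\end{equation}
so $U_\mu$ is continuous. Call $S\in\cS_k$ \emph{heavy} if $\mu(S)\ge k^{-3}$, and let $N_k(\mu)$ be the number of heavy squares. The other squares of $\cS_k$ have total mass $O(1/k)$. The goal of this section is the following.

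\begin{proposition}\label{regular}
Let $k$ and $k_0$ exceed a constant depending on $\Sigma$.
\begin{enumerate}
\item[(a)] The measure $\mu(V)$ is $T$-regular with $T\ll1/m$.
\item[(b)] We have $N_k(\mu(V))\gg km/\log k$.
\item[(c)] If $m<m'\le1/2$, then
\[
\sum_{k\ge k_0}\frac1{N_k(\mu_m(V))}\ll I(\mu_{m'}(V))+\frac{\log k_0}{k_0m'}.
\]
\end{enumerate}
\end{proposition}

If $\Sigma$ is a disc, let $\Sigma'=\Sigma$. If $\Sigma$ is an interval, let $\Sigma'$ be a closed subinterval avoiding the endpoints such that $\nu(\Sigma')\ge1/2$ for every $\nu\in\cM_\emptyset$. It exists because mass $1/4$ on a sufficiently short interval forces $I(\nu)<0$. For small $\delta>0$, put $r(x)=\delta$ on $\Sigma'$ and $r(x)=\delta^2$ on $\Sigma\setminus\Sigma'$, and define
\[
E_\mu(\delta):=\iint\log^+\frac{r(x)}{|x-y|}\,d\mu(x)\,d\mu(y).
\]

\begin{lemma}\label{smooth}
For $\mu\in\cM_{A,\varepsilon}$ and small $\delta$, there is $\mu'\in\cM_{A,\varepsilon}$ with
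\[
I(\mu')\ge I(\mu)+E_\mu(\delta)-O(\delta),\qquad\int V\,d\mu'\le\int V\,d\mu+O(\delta\log(1/\delta)).
\]
\end{lemma}

\begin{proof}
Spread the mass at each $x$ uniformly over the circle $|z-x|=r(x)$. This raises the potential at $y$ by $\int\log^+(r(x)/|x-y|)\,d\mu(x)$. The explicit Green functions of the disc and the interval show that $G\le C\delta$ on all these circles.

Next replace the mass at each $z\notin\Sigma$ by the harmonic measure on $\partial\Sigma$ seen from $z$, and call the result $\nu$. For fixed $y$, the function $\log|z-y|-G(z)$ is subharmonic off $\Sigma$, including at infinity. So this step lowers the potential by at most $C\delta$ at every $y\in\C$. It follows that $h_\nu(Q)\ge h_\mu(Q)-C\delta$ and
\[
I(\nu)\ge I(\mu,\nu)-C\delta\ge I(\mu)+E_\mu(\delta)-2C\delta.
\]
The conformal map from $\{|w|>1\}$ onto $\C\setminus\Sigma$ is affine or a Joukowski map, hence Lipschitz. The Poisson kernel at distance $O(\delta)$ from the unit circle moves mass an average distance $O(\delta\log(1/\delta))$. Thus $\int V\,d(\nu-\mu)\ll\delta\log(1/\delta)$.

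Take $\mu'=(1-\tau)\nu+\tau\omega$ with $\tau=4C\delta/\kappa$. Then $h_{\mu'}(Q)\ge0$ for $Q\in A$. By concavity $I(\mu')\ge(1-\tau)I(\nu)+\tau\kappa\ge\max(I(\nu),\varepsilon)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{regular}]
Let $\mu=\mu(V)$. The inequality $J_V(\mu)\le J_V(\mu')$ gives
\begin{equation}\label{Ebound}
E_\mu(\delta)\ll\delta\log(1/\delta)/m.
\end{equation}
A disc $B$ of small radius $r$ satisfies $\mu(B)^2\le E_\mu(\sqrt{2er})$, which proves (a).

By symmetry, the sets $S\cap\Sigma'$ with $S$ heavy have total mass at least $1/4-O(1/k)\ge1/5$. By Cauchy--Schwarz,
\[
\frac1{25N_k(\mu)}\le(\mu\times\mu)\{(x,y):x\in\Sigma',\ |x-y|\le2/k\}.
\]
A pair $(x,y)$ is counted for at most $\log_2^+(4/(k_0|x-y|))$ powers of two $k\ge k_0$. Hence
\begin{equation}\label{spread}
\sum_{k\ge k_0}\frac1{N_k(\mu)}\ll E_\mu(4/k_0).
\end{equation}
With \eqref{Ebound}, this proves (b).

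For (c), let $v,s$ be the mean of $V$ and the energy for $\mu_m=\mu_m(V)$, and let $v',s'$ be those for $\mu_{m'}(V)$. The two minimality conditions give $m(s'-s)\le v'-v\le m'(s'-s)$, so $s'\ge s$ and $v'\ge v$. Comparing $\mu_{m'}(V)$ with the smoothing of $\mu_m$ gives
\[
v'-m's'\le v-m'E_{\mu_m}(\delta)+O(\delta\log(1/\delta)).
\]
Thus $E_{\mu_m}(\delta)\le s'+O(\delta\log(1/\delta)/m')$, and \eqref{spread} completes the proof.
\end{proof}

\section{Counting polynomials of small height}\label{s:count}

In this section $\mu$ is a $T$-regular probability measure on $\Sigma$. We increase $T$ if necessary so that it exceeds a large constant $T_0$ depending on $\Sigma$ and $\psi$.

Let $0<\delta<1/2$ and $L=\log(1/\delta)$. For $Q\in\cQ$ with leading coefficient $a_Q$, put $\ell_Q=(\log a_Q)/\deg Q$. Let $\nu_Q$ be the average of the uniform probability measures on the circles of radius $\delta$ about the roots of $Q$. Define
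\begin{equation}\label{X}
X_Q(\mu):=2\ell_Q+2I(\nu_Q,\mu)-I(\mu)=\|\nu_Q-\mu\|^2+I(\nu_Q)+2\ell_Q.
\end{equation}
By \eqref{trunc},
\begin{equation}\label{Xh}
X_Q(\mu)\le2h_\mu(Q)-I(\mu)+10T\delta^{1/5}.
\end{equation}
The circles about $\alpha$ and $\beta$ have mutual energy at least $\log|\alpha-\beta|$, and each has energy $-L$. The discriminant of an element of $\cQ$ and the resultant of two distinct elements are nonzero integers. Therefore $I(\nu_P,\nu_Q)\ge-\ell_P-\ell_Q-\mathbf 1_{P=Q}L/\deg Q$. Equivalently,
\begin{equation}\label{obtuse}
\langle\nu_P-\mu,\nu_Q-\mu\rangle\le\frac{X_P(\mu)+X_Q(\mu)}2+\mathbf 1_{P=Q}\frac L{\deg Q}.
\end{equation}

\begin{proposition}\label{count}
There is a constant $c_1>0$ such that, for $n\ge1$ and $\delta=(Tn)^{-10}$, the number of $Q\in\cQ$ with
\[
n/2<\deg Q\le n\qquad\text{and}\qquad X_Q(\mu)\le c_1n^{-3/2}L^{-2}
\]
is $O(n^{3/2}L^9)$.
\end{proposition}

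\begin{proof}
We first choose $2n$ test functions. Let $K=CnL$, where $C$ is a large constant. Let $q(k)$ be the total mass of the $k$-squares that have mass at most $1/K$. Then $q(1)\le1/2$. If $\delta\le1/k<2\delta$, then every $k$-square has mass at most $2/(Tn^2)\le1/K$, so $q(k)=1$. Hence $q(2k)-q(k)\gg1/L$ for some $k\le1/\delta$.

Only $k$-squares of mass greater than $1/K$ contribute to this difference, and each contributes at most $4/K$. So there are $\gg Cn$ such squares. If $C$ is large, we can choose $2n$ of them whose indices $p$ are congruent modulo $6$. A circle of radius $\delta$ meets the support of at most one of the corresponding functions $\psi_S$.

By \eqref{bessel}, for a small constant $c_2>0$ the map $\xi\mapsto c_2(\int\psi_S\,d\xi)_S\in\R^{2n}$ does not increase norms. Let $w_Q$ be the image of $\nu_Q-\mu$. If $\deg Q\le n$, then $\nu_Q$ misses at least $n$ of the supports, so
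\[
|w_Q|^2\ge\tau:=c_2^2n/K^2.
\]
Put $\eta:=\tau/(2\sqrt{2n})$, and define $c_1$ by $\eta=c_1n^{-3/2}L^{-2}$.

Take $M$ polynomials as in the statement. Let $(G_{PQ})$ be the Gram matrix of the vectors $\nu_Q-\mu$, and let $b_{PQ}=w_P\cdot w_Q$. The matrix $(G_{PQ}-b_{PQ})$ is positive semidefinite. By the Schur product theorem, so are the matrices with entries $(b_{PQ}+2\eta)^2$ and $b_{PQ}^3$. From this and \eqref{obtuse},
\[
\sum_{P,Q}(b_{PQ}-\eta)(b_{PQ}+2\eta)^2\le\sum_{P,Q}(G_{PQ}-\eta)(b_{PQ}+2\eta)^2\le M\,\frac{2L}n\Big(\frac{2L}n+3\eta\Big)^2.
\]
The summand on the left equals $b_{PQ}^3+3\eta b_{PQ}^2-4\eta^3$. We have $\sum b_{PQ}^3\ge0$. Since $(b_{PQ})$ has rank at most $2n$ and trace at least $M\tau$, we also have $\sum b_{PQ}^2\ge(M\tau)^2/(2n)=4\eta^2M^2$. The left side is therefore at least $8\eta^3M^2$, and $M\ll(L/(n\eta))^3\ll n^{3/2}L^9$.
\end{proof}

\begin{lemma}\label{positive}
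Suppose that $s=I(\mu)>0$, and put $L_*=\log(T+1/s)$. The polynomials $Q\in\cQ$ with $h_\mu(Q)\le s/4$ have total degree $O(L_*/s)$.
\end{lemma}

\begin{proof}
Choose $\delta$ with $10T\delta^{1/5}=s/4$, so that $L\ll L_*$. By \eqref{Xh}, these polynomials have $X_Q(\mu)\le-s/4$. Given finitely many of them, of total degree $D$, let $\nu=D^{-1}\sum(\deg Q)\nu_Q$. Then \eqref{obtuse} gives
\begin{equation}\label{average}
0\le\|\nu-\mu\|^2\le L/D-s/4,
\end{equation}
so $D\le4L/s$.
\end{proof}

Let $Z(\mu):=\{Q\in\cQ:h_\mu(Q)=0\}$ be the set of active constraints.

\begin{lemma}\label{active}
Suppose that $s=I(\mu)\ge0$.
\begin{enumerate}
\item[(a)] The set $Z(\mu)$ has $O(n^{3/2}\log^9(Tn))$ elements of degree at most $n$.
\item[(b)] If $s>0$, then $\#Z(\mu)\ll s^{-3/5}L_*^9$.
\item[(c)] If $s>0$, then $\#Z(\mu)\le\eta L_*/s+O_\eta(1)$ for every $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
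For $Q\in Z(\mu)$ and $\delta=(Tn)^{-10}$, we have $X_Q(\mu)\le10/(Tn^2)\le c_1n^{-3/2}L^{-2}$ if $T_0$ is large. Summing Proposition~\ref{count} over dyadic ranges gives (a). For (b), use (a) up to degree $\lceil s^{-2/5}\rceil$ and Lemma~\ref{positive} for larger degrees.

For (c), let $H>4\kappa$. By Lemma~\ref{positive}, there are $O(L_*/(sH))$ elements of degree greater than $H$. Since $U_\omega=\log^+|z|+O(1)$, Northcott's theorem shows that $O_H(1)$ polynomials have $\deg Q\le H$ and $h_\omega(Q)\le H$. It remains to count the $Q\in Z(\mu)$ with $h_\omega(Q)>H$. For this family, define $\delta,D,\nu$ as in the proof of Lemma~\ref{positive}, and put $\ell=D^{-1}\sum(\deg Q)\ell_Q$. Then $\ell+I(\nu,\omega)\ge H$, while $\ell+I(\nu,\mu)\le s/8\le\kappa$ by \eqref{trunc}. Using \eqref{average}, we get
\[
H-\kappa\le I(\nu,\omega-\mu)=I(\nu-\mu,\omega-\mu)+\kappa-s\le\sqrt{\kappa L/D}+\kappa.
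\]
Thus $D\ll L_*/H^2$. Since $s\le\kappa$, taking $H$ large proves (c).
\end{proof}

\section{Curvature of the optimal value}\label{s:curv}

Take $A=\cQ$ and $k\ge2$, and define
\[
\Gamma_k(V):=\liminf_{t\to0}\frac1{t^2}\sum_{S\in\cS_k}\big(2\Phi(V)-\Phi(V+t\phi_S)-\Phi(V-t\phi_S)\big).
\]
This is nonnegative, because $\Phi$ is a minimum of affine functions of $V$.

\begin{proposition}\label{curv}
Let $\mu=\mu(V)$. Suppose that $I(\mu)>0$ and $N_k(\mu)\ge C_1(\#Z(\mu)+1)$, where $C_1$ is a large constant. Then
\[
\Gamma_k(V)\gg\frac{N_k(\mu)}{\log^2(k/m)}.
\]
If $\varepsilon=0$, the right side may be multiplied by $1/m$.
\end{proposition}

We first construct many directions in which $\mu$ can be varied. Write $3S$ for the open square with the same centre as $S$ and three times its side.

\begin{lemma}\label{directions}
There is a space of dimension at least $N_k(\mu)/18-O(1)$, consisting of conjugation-invariant signed measures $\xi$ with mass zero and bounded density with respect to $\mu$, on which
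\[
\|\xi\|^2\ll\log^2(k/m)\sum_{S\in\cS_k}\Big(\int\phi_S\,d\xi\Big)^2.
\]
\end{lemma}

\begin{proof}
Select at least $N_k(\mu)/9$ heavy squares with indices congruent modulo $3$. In the closed upper half-plane, $\phi_S$ vanishes outside $3S$. So for a selected $S$, the function $\phi_S$ is at least $1$ on $S$ and vanishes on the other selected squares. The probability measure $\mu_S=\mu|_S/\mu(S)$ is $O(k^3/m)$-regular, so $-I(\mu_S)\le O(\log(k/m))$ by \eqref{trunc}.

For $k'=k/2,k/4,\dots,1$ in turn, pair off as many as possible of the still unpaired selected squares inside each $k'$-square. At most one is left over in each $k'$-square, so at most two pairs are formed in any square. At the end $O(1)$ selected squares are unpaired. If the $l$th pair $S,S'$ was formed in the square $S_l$, put $\xi_l=\mu_S-\mu_{S'}$. Then $\|\xi_l\|^2\ll\log(k/m)$.

Let $u\in C_c^\infty(\C)$ have mean $u_l$ on $3S_l$. Applying \eqref{dirichlet} to $\psi_{S_l}(u-u_l)$ and using the Poincar\'e inequality, we find
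\[
\Big(\int u\,d\xi_l\Big)^2\ll\log(k/m)\int_{3S_l}|\nabla u|^2.
\]
Each point lies in $3S_l$ for $O(\log k)$ values of $l$. By Cauchy--Schwarz and \eqref{dirichlet}, the measure $\xi=\sum c_l\xi_l$ satisfies
\[
\|\xi\|^2\ll\log^2(k/m)\sum_lc_l^2,\qquad\text{while}\qquad\sum_lc_l^2\le\sum_{S\in\cS_k}\Big(\int\phi_S\,d\xi\Big)^2.
\]
Now average $\xi$ with its complex conjugate. This does not increase its norm or change any $\int\phi_S\,d\xi$. The second inequality shows that the averaged measures $\xi_l$ remain linearly independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{curv}]
In the space of Lemma~\ref{directions}, let $W$ be the subspace where $I(\mu,\xi)=0$ and $h_\xi(Q)=0$ for all $Q\in Z(\mu)$. Then $\dim W\gg N_k(\mu)$.

For $\xi\in W$ and any $Q\in\cQ$, we have $|h_\xi(Q)|\le\sup_\C|U_\xi|<\infty$. By Lemma~\ref{positive}, $h_\mu$ has a positive lower bound on $\cQ\setminus Z(\mu)$. So for all sufficiently small $\xi\in W$, the measure $\mu+\xi$ is a probability measure satisfying every polynomial constraint. Its energy is $I(\mu)-\|\xi\|^2$. If $\varepsilon=0$, it is feasible. In general, $(1-\tau)(\mu+\xi)+\tau\omega$ is feasible for $\tau=2\|\xi\|^2/\kappa$. Thus for small $t$ and $\xi$,
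\[
\Phi(V+t\phi_S)\le\Phi(V)+t\int\phi_S\,d\mu+\int V\,d\xi+t\int\phi_S\,d\xi+\beta\|\xi\|^2,
\]
where $\beta=m$ if $\varepsilon=0$, and $0<\beta\ll1$ in general.

Let $\zeta_S\in W$ represent the functional $\xi\mapsto\int\phi_S\,d\xi$ on $W$. Add the inequalities for $(t,\xi)$ and $(-t,-\xi)$, with $\xi=-t\zeta_S/(2\beta)$. If $(e_l)$ is an orthonormal basis of $W$, we obtain
\[
\Gamma_k(V)\ge\frac1{2\beta}\sum_S\|\zeta_S\|^2=\frac1{2\beta}\sum_l\sum_S\Big(\int\phi_S\,de_l\Big)^2\gg\frac{\dim W}{\beta\log^2(k/m)}.\qedhere
\]
\end{proof}

The average of $\Gamma_k$ can be computed by integration by parts.

\begin{lemma}\label{stein}
Let $V'$ be a weight and $a>0$. For $g\in\R^{\cS_k}$, put $V_g=V'+a\sum_Sg_S\phi_S$. The map $g\mapsto\mu(V_g)$ is $O(a/m)$-Lipschitz from the Euclidean norm to the energy norm. If $g$ is a standard Gaussian vector, then
\[
a\,\E\,\Gamma_k(V_g)=-\E\sum_Sg_S\int\phi_S\,d\mu(V_g)\ll\log k.
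\]
The constants do not depend on $V'$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{lip} and \eqref{bessel}. The concave function $\varphi(g)=\Phi(V_g)$ has the supergradient $(a\int\phi_S\,d\mu(V_g))_S$. This is Lipschitz in $g$, so it is the gradient of $\varphi$. By Rademacher's theorem, $a^2\Gamma_k(V_g)=-\Delta\varphi(g)$ almost everywhere. The identity follows from $\E\,\Delta\varphi=\E\,g\cdot\nabla\varphi$. The bound follows from $\sum_S\phi_S\ll1$ and $\E\max_S|g_S|\ll\log k$.
\end{proof}

\section{Random weights}\label{s:random}

Let $V=V_0+F$. Put $L_j=(3/2)^j$, $m_j=e^{-L_j}$ and $\mu_j=\mu_{m_j}(V)$ for $j\ge0$. This section proves two propositions.

\begin{proposition}\label{large}
Almost surely there is $n_0$ such that, for all $j$ and all $Q\in\cQ$ of degree $n\ge\max(n_0,m_j^{-20})$,
\[
h_{\mu_j}(Q)>n^{-3/2}(\log n)^{-3}.
\]
\end{proposition}

\begin{proposition}\label{zero}
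Almost surely $I(\mu_j)=0$ for some $j$.
\end{proposition}

We use the following standard facts about a standard Gaussian vector~\cite{Ledoux}. A $\Lambda$-Lipschitz function $\rho$ satisfies $\operatorname{Var}\rho\le\Lambda^2$ and $\PP(\rho\le\E\rho-x)\le e^{-x^2/(2\Lambda^2)}$ for $x\geq 0$. Let $\Theta(w)$ be the probability that a standard Gaussian variable exceeds $w$. The isoperimetric inequality says that the closed $u$-neighbourhood of a set of probability $\Theta(v)$ has probability at least $\Theta(v-u)$. Finally, comparing densities shows that $\Theta(w+u)\le e^{-uw}\Theta(w)$ for $u,w\ge0$.

\subsection{Polynomials of large degree}
Fix $R$. Let $n$ be large in terms of $R$, and let $n^{-1/20}\le m\le1/2$. Choose $k\in[n^{4/5},2n^{4/5})$ and put $a=k^{-1-\theta}\asymp n^{-0.804}$. Fix a weight $V'$ with $\|V'\|_{\Lip}\le R+1$, and define $V_g$ as in Lemma~\ref{stein}.

Let $B=[-\log n,\log n]^{\cS_k}$. Then $\PP(g\notin B)\le n^{-100}$. For $g\in B$ we have $\|V_g-V'\|_{\Lip}\ll ak\log n$, which is at most $1$ for large $n$. Let $\pi$ be the nearest-point projection onto $B$, and put
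\[
\mu^g:=\mu_m(V_{\pi(g)}).
\]
Every $\mu^g$ is $n$-regular by Proposition~\ref{regular}(a). The map $g\mapsto\mu^g$ is $n^{-3/4}$-Lipschitz by Lemma~\ref{stein}.

\begin{lemma}\label{variance}
If $g,g'$ are independent standard Gaussian vectors, then $\E\|\mu^g-\mu^{g'}\|^2\ge n^{-0.86}$.
\end{lemma}

\begin{proof}
We use the problem with $A=\cQ$ and $\varepsilon=1/n$. Let $\nu^g$ be its minimizer for $V_g$, and put $N(g)=N_k(\nu^g)$. For $g\in B$, Proposition~\ref{regular}(b) and Lemma~\ref{active}(b) give
\[
N(g)\ge n^{3/4-o(1)},\qquad\#Z(\nu^g)\le n^{3/5+o(1)}.
\]
So Proposition~\ref{curv} applies, and $\Gamma_k(V_g)\ge N(g)n^{-o(1)}$ on $B$. Let $\bar N=\E[N(g)\mathbf 1_B]\ge n^{3/4-o(1)}$. By Lemma~\ref{stein} and the independence of $g$ and $g'$,
\begin{equation}\label{steinlower}
a\bar Nn^{-o(1)}\le-\E\sum_Sg_S\int\phi_S\,d(\nu^g-\nu^{g'}).
\end{equation}
The complement of $B\times B$ contributes $O(n^{-10})$ to the right side, by Cauchy--Schwarz.

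Suppose that $g,g'\in B$. There are $O(N(g)+N(g'))$ squares $S$ for which $3S$ meets a square that is heavy for $\nu^g$ or $\nu^{g'}$. The sum of $\int\phi_S\,d(\nu^g+\nu^{g'})$ over the remaining $S$ is $O(1/k)$. Hence \eqref{bessel} gives
\[
\sum_S\Big|\int\phi_S\,d(\nu^g-\nu^{g'})\Big|\ll(N(g)+N(g'))^{1/2}\|\nu^g-\nu^{g'}\|+1/k.
\]
Put $D^2=\E[\|\nu^g-\nu^{g'}\|^2\mathbf 1_{B\times B}]$. Since $|g_S|\le\log n$ on $B$, inequality \eqref{steinlower} yields $a\bar Nn^{-o(1)}\le\bar N^{1/2}D+1/k$. The last term is negligible, because $a\bar N\ge n^{-0.054-o(1)}$. Therefore $D\ge n^{-0.429-o(1)}$.

For $g\in B$, the measure $(1-\varepsilon/\kappa)\mu^g+(\varepsilon/\kappa)\omega$ lies in $\cM_{\cQ,\varepsilon}$. So $J_{V_g}(\nu^g)\le J_{V_g}(\mu^g)+O(\varepsilon)$, and \eqref{strong} on $\cM_{\cQ}$ gives $\|\nu^g-\mu^g\|\ll(\varepsilon/m)^{1/2}\le n^{-0.475}$. This is negligible compared with $D$, and the lemma follows.
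\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Keep the notation above. Define $\nu_Q$ and $X_Q$ using $T=n$ and $\delta=n^{-20}$. Put $t=3n^{-3/2}(\log n)^{-3}$. For $Q\in\cQ$ of degree $n$, let
\[
\cE_Q=\{g:X_Q(\mu^g)\le t\},\qquad\cE_Q'=\{g:X_Q(\mu^g)\le2t\}.
\]
By Proposition~\ref{count}, each $g$ lies in at most $n^2$ of the sets $\cE_Q'$. Thus
\begin{equation}\label{overlap}
\sum_Q\PP(\cE_Q')\le n^2.
\end{equation}

Fix $Q$ with $\PP(\cE_Q)>0$. The function $\rho(g)=\|\nu_Q-\mu^g\|$ is $n^{-3/4}$-Lipschitz. Lemma~\ref{variance} and the triangle inequality give $4\E\rho^2\ge n^{-0.86}$. Since $\operatorname{Var}\rho\le n^{-3/2}$, we have $\E\rho\ge n^{-0.43}/3$. On $\cE_Q'$, however, \eqref{obtuse} gives $\rho^2\le2t+20(\log n)/n$, so $\rho\le n^{-0.49}$. By concentration, $\PP(\cE_Q')\le\exp(-n^{0.63})$. Hence $\PP(\cE_Q')=\Theta(w)$ with $w\ge n^{0.31}$.

Move a point of $\cE_Q$ by at most $u=n^{-0.27}$. Then $\rho$ changes by at most $n^{-1.02}$, and $\rho^2$ changes by at most $3n^{-1.51}\le t$. By \eqref{X}, $X_Q(\mu^g)-\rho(g)^2$ is constant. So the $u$-neighbourhood of $\cE_Q$ lies in $\cE_Q'$, and isoperimetry gives
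\[
\PP(\cE_Q)\le\Theta(w+u)\le\exp(-n^{0.04})\,\PP(\cE_Q').
\]
By \eqref{overlap}, the union of the $\cE_Q$ has probability at most $n^2\exp(-n^{0.04})$. Outside this union, \eqref{Xh} shows that $h_{\mu^g}(Q)>n^{-3/2}(\log n)^{-3}$ for every $Q$ of degree $n$.

Now condition on all coefficients of $F$ except those indexed by $\cS_k$, so that $V=V_g$ for a fixed $V'$. If $\|V\|_{\Lip}\le R$ and $g\in B$, then $\|V'\|_{\Lip}\le R+1$ and $\mu_m(V)=\mu^g$. Therefore, for large $n$,
\[
\PP\big(\|V\|_{\Lip}\le R\text{ and }h_{\mu_m(V)}(Q)\le n^{-3/2}(\log n)^{-3}\text{ for some }Q\in\cQ\text{ of degree }n\big)\le n^{-2}.
\]
There are $O(\log\log n)$ indices $j$ with $m_j\ge n^{-1/20}$. The Borel--Cantelli lemma, applied for each integer $R$, completes the proof.
\end{proof}

\subsection{Vanishing of the energy}

\begin{proof}[Proof of Proposition~\ref{zero}]
Let $\Gamma_{k,j}$ be $\Gamma_k(V)$ for $m=m_j$ and $\varepsilon=0$. Conditioning as above and using Lemma~\ref{stein}, we have $\E\,\Gamma_{k,j}\ll k^{1+\theta}\log k$. The sum of $(\log k)^{-2}L_j^{-1}$ over $j$ and powers of two $k\ge2$ converges. So almost surely
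\begin{equation}\label{upper}
\Gamma_{k,j}\ll k^{1+\theta}(\log k)^3L_j\qquad\text{for all }k,j.
\end{equation}
Fix $V$ satisfying this and Proposition~\ref{large}. In \eqref{upper} and below, constants may depend on $V$.

Suppose that $s_j:=I(\mu_j)>0$ for every $j$. Put $z_j=\#Z(\mu_j)+1$, and let $j$ be large. By Proposition~\ref{large}, the elements of $Z(\mu_j)$ have degree at most $m_j^{-20}$. Lemma~\ref{active}(a) then gives
\begin{equation}\label{poly}
z_j\le m_j^{-31}.
\end{equation}
For each $k\geq 2$, either $N_k(\mu_j)<C_1z_j$ or Proposition~\ref{curv} applies. With \eqref{upper}, this shows that
\[
N_k(\mu_j)\ll z_j+m_jk^{1+\theta}\log^6(k/m_j).
\]
If $k\le z_jm_j^{-4/5}$, then $k\le m_j^{-32}$, and the second term is $O(z_jm_j^{1/5-32\theta}L_j^6)=O(z_j)$. Hence $N_k(\mu_j)\ll z_j$ for these $k$.

There are $\gg L_j$ powers of two between $k_0=z_jm_j^{-7/10}$ and $z_jm_j^{-4/5}$. Proposition~\ref{regular}(c), with $m'=m_{j-1}=m_j^{2/3}$, now gives
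\[
\frac{L_j}{z_j}\ll s_{j-1}+\frac{L_j}{z_j}\,m_j^{1/30}.
\]
We absorb the last term and obtain
\begin{equation}\label{recursion}
L_j/s_{j-1}\ll z_j.
\end{equation}
By \eqref{poly} and \eqref{recursion} at index $j+1$,
\begin{equation}\label{slow}
\log(1/s_j)\le O(L_j)=O((3/2)^j).
\end{equation}
In particular, $L_*\ll L_j$ when Lemma~\ref{active} is applied to $\mu_j$.

Part (c) of that lemma gives $z_j=o(L_j/s_j)$, so $s_j/s_{j-1}\to0$ by \eqref{recursion}. Thus $j^{-1}\log(1/s_j)\to\infty$, which means that $L_j=s_j^{-o(1)}$. Part (b) and \eqref{recursion} now give $1/s_{j-1}\le s_j^{-3/5-o(1)}$. Therefore
\[
\log(1/s_j)\ge\tfrac85\log(1/s_{j-1})>0
\]
for all large $j$. Since $8/5>3/2$, this contradicts \eqref{slow}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Dividing $V$ by $\sigma$, we may assume that $\sigma=1$. By Propositions~\ref{large} and~\ref{zero}, almost surely there is $j$ such that $\mu=\mu_j$ satisfies
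\begin{equation}\label{good}
I(\mu)=0,\qquad h_\mu(Q)>n^{-3/2}(\log n)^{-3}\ \text{ whenever $n=\deg Q$ is large enough.}
\end{equation}
We show that this condition implies (1)--(3). Put $m=m_j$ and $A=Z(\mu)$. The potential $U_\mu$ is continuous and equals $\log^+|z|+O(1)$. By Northcott's theorem, only finitely many $Q$ of each degree have $h_\mu(Q)\le1$. Hence $A$ is finite and (3) holds.

\emph{The constraints outside $A$ can be dropped.} Let $\nu$ minimize $J_V$ on $\cM_A$, and suppose that $\nu\ne\mu$. For small $t>0$, put $\nu_t=(1-t)\mu+t\nu\in\cM_A$. Constants in this paragraph and the next may depend on $V$ and $m$, but not on $t$. We have
\[
J_V(\nu_t)<J_V(\mu),\qquad I(\nu_t)\ge t(1-t)\|\mu-\nu\|^2\gg t.
\]
Since $\mu$ minimizes $J_V$ on $\cM_\cQ$, some $Q\in\cQ\setminus A$ has $h_{\nu_t}(Q)<0$. The measures $\mu$, $\nu$ and $\nu_t$ are $O(1)$-regular by Proposition~\ref{regular}(a). So Lemma~\ref{positive} gives $d:=\deg Q\ll t^{-1}\log(1/t)$.

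Apply \eqref{Xh} and \eqref{obtuse} to $\nu$, with $P=Q$ and $\delta=(2d)^{-5}$. They give $d\,h_\nu(Q)\ge-O(\log2d)$. Since $h_{\nu_t}(Q)<0$, it follows that $d\,h_\mu(Q)\ll t\log(1/t)$. But (3) gives
\[
d\,h_\mu(Q)\gg d^{-2/3}\gg(t/\log(1/t))^{2/3}.
\]
These bounds conflict for small $t$. Thus $\mu$ minimizes $J_V$ on $\cM_A$.

\emph{Duality.} Consider the convex set of conjugation-invariant probability measures $\nu$ on $\Sigma$ for which $I(\nu)$ and all $h_\nu(Q)$, $Q\in A$, are finite. In this set, $\cM_A$ is cut out by finitely many concave constraints, all strict at $\omega$. By the Lagrange multiplier theorem~\cite[Section 8.3]{Luenberger}, there are $\lambda_Q\ge0$ and $\gamma\ge0$ such that $\mu$ minimizes
\[
\int\Big(V-\sum_{Q\in A}\lambda_Q\log|Q|\Big)d\nu-(m+\gamma)I(\nu)
\]
on the whole set. Put $\lambda_0=2(m+\gamma)>0$. Differentiate along the segment from $\mu$ to $\nu$. Since $I(\mu)=0$ and $h_\mu(Q)=0$ on $A$, we get
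\[
\int\Big(V-\sum_{Q\in A}\lambda_Q\log|Q|-\lambda_0U_\mu\Big)d\nu\ge\int V\,d\mu,
\]
with equality for $\nu=\mu$. The integrand is conjugation-invariant and continuous with values in $(-\infty,\infty]$. Take for $\nu$ normalized length or area on shrinking symmetric neighbourhoods of $\{z,\bar z\}$ in $\Sigma$. This proves (2), with $\int V\,d\mu$ in place of $\lambda(V)$.

For $\nu\in\cM_A$, the same inequality gives
\[
\int V\,d\nu-\int V\,d\mu\ge\lambda_0I(\mu,\nu)=\frac{\lambda_0}2\big(\|\mu-\nu\|^2+I(\nu)\big).
\]
So $\mu$ is the unique minimizer of $\int V\,d\nu$ on $\cM_A$. As $\mu\in\cM_\cQ\subset\cM_A$, we have $\lambda_A(V)=\lambda_\cQ(V)$, and this is $\lambda(V)$ by \eqref{smith}. This proves (1) and (2).

Finally, $V\mapsto\mu_{m_j}(V)$ is weakly continuous by \eqref{lip} and \eqref{dirichlet}, and $I(\mu)$ and $h_\mu(Q)$ are upper semicontinuous in $\mu$. The set of $V\in C^1(\Sigma)$ satisfying \eqref{good} for some $j$ is therefore Borel. It contains $V_0+F$ almost surely for every $V_0\in C^1(\Sigma)$, which proves the last assertion.
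\end{proof}

\section{Proving the special cases}\label{s:special}

Let $\Psi(z)$ denote the right side of \eqref{cert}, and put $D=\lambda_0+\sum_{Q\in A}\lambda_Q\deg Q$. The function $\Psi$ is subharmonic on $\C$ and equals $D\log|z|+O(1)$ near infinity. Its integral against the equilibrium measure of an interval or disc of capacity $r$ is at least $\lambda(V)+D\log r$. In both corollaries Theorem~\ref{main} applies on $\Sigma$ for almost every $f$, and our task is to extend \eqref{cert} beyond $\Sigma$.

\begin{proof}[Proof of Corollary~\ref{trace}]
The interval $[0,12]$ has capacity $3$, and its equilibrium measure has mean $6$. Integrating \eqref{cert} gives $\lambda(V)+D\log3\le7$. Since $\lambda(V)\ge-1$, we have $D\le8$. Also $\Psi\le13$ on $[0,12]$, and the Green function of this interval is at most $\log(x/3)$ for $x\ge12$. By the maximum principle,
\[
\Psi(x)\le13+8\log(x/3)\le x-1\le V(x)\qquad(x\ge40).
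\]
So \eqref{cert} holds on $[0,\infty)$, and \eqref{gap} holds for every totally positive algebraic integer with minimal polynomial outside $A$. The value $\lambda(V)$ is already approached by those with all conjugates in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{zz}]
Let $V_0=\log^+|z|+\log^+|1-z|$ and $V=V_0+f$. Zagier~\cite{Zagier} proved that $\mathrm{ht}(\alpha)+\mathrm{ht}(1-\alpha)\ge\frac12\log\frac{1+\sqrt5}2>0.24$ for all but four algebraic numbers. Hence $\lambda(V)\ge0.19$. The mean of $V_0$ on $|z|=2$ is $2\log2$, so integrating \eqref{cert} over this circle gives $(2-D)\log2\ge0.14$.

The function $\Psi-V_0+(2-D)\log|z/2|$ is subharmonic and bounded above on $|z|>2$. It is at most $0.05$ on the boundary, and hence throughout. For $|z|\ge4$ we obtain $\Psi\le V_0-0.09\le V$. So \eqref{cert} holds on $\C$.

Let $\alpha$ have minimal polynomial $P\in\cQ\setminus A$. Integrality of the resultant gives $\tr_{\log|Q|}(\alpha)\ge-\ell_P\deg Q$ for $Q\in A$, and $\tr_{U_\mu}(\alpha)=h_\mu(P)-\ell_P$. The height of $\alpha$ is therefore
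\[
2\ell_P+\tr_V(\alpha)\ge\lambda(V)+(2-D)\ell_P+\lambda_0h_\mu(P)>\lambda(V).
\]
Algebraic integers with all conjugates in $\Sigma$ approach $\lambda(V)=\lambda_A(V)$, so this number is the essential minimum.
\end{proof}

\end{document}
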